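\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Perf}{{\sf Perf}\,}
\newcommand{\QGr}{{\sf QGr}\,}
\newcommand{\qgr}{{\sf qgr}\,}
\newcommand{\gr}{{\sf gr}\,}
\newcommand{\coh}{{\sf coh}\,}
\newcommand{\D}{{\sf D}}
\newcommand{\C}{{\sf C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
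\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}

\begin{document}

\title{Unboundedness of Noncommutative Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loginov and Orlov asked whether noncommutative Fano varieties of geometric type are bounded in each Serre dimension. We show that they are unbounded in every Serre dimension $n\geq 2$. For $n\geq 3$ this persists when the rank of the Grothendieck group is fixed and the anticanonical functor acts unipotently on it. Among varieties with a right noetherian anticanonical algebra, boundedness holds exactly when $n\leq 1$.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of characteristic zero.

\section{Introduction}
By a theorem of Koll\'ar, Miyaoka and Mori \cite{KMM}, smooth Fano varieties of a given dimension fall into finitely many families. The Fano condition can be read off from the derived category, since tensoring with the anticanonical bundle is a shift of the inverse Serre functor. It therefore makes sense for noncommutative spaces, where it has been studied through helices and their $\mathbb{Z}$-algebras \cite{BP} and through Fano algebras \cite{Mi}.

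Loginov and Orlov \cite{LO1} recently defined noncommutative Fano varieties in the setting of smooth and proper dg algebras. Such a variety comes with an exceptional object and a graded anticanonical algebra. It is of {\it geometric type} if the Hilbert function of this algebra is a polynomial, and the degree of the polynomial is then called the Hilbert dimension. They proved that the three-dimensional minifolds, which are examples with Grothendieck group of rank four, have exactly five numerical types. One of these has no commutative model \cite{LO2}. This led them to ask whether noncommutative Fano varieties of geometric type are bounded in each fixed Serre dimension \cite[Introduction]{LO1}.

In this paper we answer their question in the negative, in every Serre dimension $n\geq 2$. We give two constructions. The first, Theorem \ref{theorem.sklyanin}, produces for each $n\geq 3$ infinitely many varieties with full exceptional collections of the same length $6(n-2)$ and pairwise non-isometric Euler forms. The anticanonical functor acts unipotently on their Grothendieck groups, and by a single Jordan block when $n=3$. So the numerical finiteness proved in \cite{LO1} for minifolds has no counterpart for threefolds with six exceptional objects. The Hilbert dimension of these examples is $n+2$. The second construction, Theorem \ref{theorem.root}, produces for each $n\geq 2$ varieties whose Hilbert and Serre dimensions both equal $n$ and whose Grothendieck groups have unbounded rank. All of our anticanonical algebras are right noetherian, and under that hypothesis the range $n\geq 2$ is sharp (Theorem \ref{theorem.main}).

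The question in \cite{LO1} leaves the notion of a family unspecified. We use smooth and proper dg algebras over a base of finite type. The only property of this notion needed for unboundedness is that the members of a family which have full exceptional collections realize finitely many Euler forms. Our examples are not minifolds. We do not decide whether boundedness holds if one demands both unipotence and equality of the Hilbert and Serre dimensions.

The first construction rests on the fact that only twelve points in the parameter plane of three-dimensional Sklyanin algebras give non-regular algebras \cite{ATV}. The regular ones therefore move in complete families, of any degree, over $\PP^1$. The total space of such a family is a noncommutative $\PP^2$-bundle, in the spirit of the $\PP^1$-bundles of \cite{VdB}, and it turns out to be Fano however large the degree is. Its excess growth is akin to that of the twisted homogeneous coordinate rings in \cite{AV}. The second construction uses root stacks of a del Pezzo surface. On these the Hilbert function of a vector bundle is usually only a quasi-polynomial, and the task is to find an exceptional bundle for which the periodic terms vanish. We build one from a rigid configuration of flags, following the familiar link between parabolic bundles and star-shaped quivers (see \cite{CB}).

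The paper is organized as follows. Section \ref{section.fano} recalls the definitions, shows that Euler forms detect unboundedness, and gives a criterion for an abelian category to define a noncommutative Fano variety. Section \ref{section.sheaves} introduces sheaves of Sklyanin algebras and proves that they are noetherian. The two constructions occupy Sections \ref{section.bundles} and \ref{section.root}. In Section \ref{section.bounded} we treat dimensions zero and one and deduce the main theorem.

\section{Noncommutative Fano varieties} \label{section.fano}
A {\it noncommutative scheme} $X$ will be a dg $k$-algebra, considered up to Morita equivalence. We write $\D(X)$ for its derived category and $\Perf X$ for the subcategory of compact objects. If $X$ is smooth and proper, then tensoring with the $k$-dual of the diagonal bimodule is an autoequivalence $S$, the Serre functor, and
\begin{equation} \label{eqn.serre}
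\Hom(P,M)^{*}\cong \Hom(M,SP) \qquad (P\in \Perf X,\ M\in \D(X)).
\end{equation}
The {\it Euler lattice} of $X$ is $K_0(\Perf X)$ with the form $\chi(P,Q)=\sum_q(-1)^q\dim\Hom(P,Q[q])$. For a graded ring $R$, we let $\QGr R$ be the category of graded right modules modulo torsion modules. When $R$ is right noetherian, $\qgr R$ is its subcategory of noetherian objects.

The next definition is \cite[Definitions 2.1 and 2.3]{LO1}, as stated in \cite[Section 1]{LO2}.

\begin{definition} \label{def.fano}
Let $X$ be smooth and proper, let $n\geq 0$, and put $T=S^{-1}[n]$. The {\it anticanonical algebra} of an exceptional object $E\in\Perf X$ is $R=\bigoplus_{p\geq 0}\Hom(E,T^pE)$. We call $X$ an {\it $n$-dimensional noncommutative Fano variety} if $E$ can be chosen so that
\begin{enumerate}
\item $\Hom(E,T^pE[q])=0$ for $p\geq 0$ and $q\neq 0$, and
\item there is an equivalence $\Phi:\D(X)\rightarrow \D(\QGr R)$ which is given on $\Perf X$ by $\Phi(F)=\bigoplus_{p\geq 0}\RHom(E,T^pF)$.
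\end{enumerate}
It is {\it of geometric type} if, for some such $E$, there is a polynomial $h$ with $\dim R_p=h(p)$ for all $p\geq 0$. The degree of $h$ is the {\it Hilbert dimension}.
\end{definition}

When we refer to the anticanonical algebra of a variety of geometric type, we mean that of an object $E$ with all these properties.

Let $G$ be a classical generator of $\Perf X$. The upper and lower {\it Serre dimensions} of $X$ are the limits of $-q_p/p$, where $q_p$ is respectively the least and the greatest $q$ with $\Hom(G,S^pG[q])\neq 0$ \cite{EL}.

\begin{lemma} \label{lemma.dimension}
In the situation of Definition \ref{def.fano}, some finite direct sum of the objects $T^iE$ is a classical generator of $\Perf X$, and both Serre dimensions of $X$ equal $n$.
\end{lemma}

\begin{proof}
The objects $\Phi(T^iE)\cong R(i)$ generate $\QGr R$. Hence the $T^iE$ are compact generators of $\D(X)$, and the free module lies in the thick subcategory generated by a finite sum $G$ of them. Condition (1) and (\ref{eqn.serre}) show that $\Hom(E,T^jE[q])=0$ for all $j\in\mathbb{Z}$ unless $q\in\{0,n\}$. Since $S^p=T^{-p}[np]$, we get $q_p+np\in\{0,n\}$.
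\end{proof}

\subsection{Families}

\begin{definition}
A class of smooth and proper noncommutative schemes is {\it bounded} if there are a finitely generated commutative $k$-algebra $\Lambda$ and a smooth and proper dg $\Lambda$-algebra $\mathcal{R}$ such that each member of the class is Morita equivalent to the derived fiber of $\mathcal{R}$ at a closed point of $\Spec\Lambda$.
\end{definition}

The base need not be connected, so finite unions of families are allowed.

\begin{proposition} \label{prop.families}
In a bounded class, the members having a full exceptional collection realize only finitely many Euler lattices up to isometry.
\end{proposition}

\begin{proof}
Suppose the fiber at a closed point $t$ has a full exceptional collection $E_1,\ldots,E_s$. By \cite[Theorem 3.6 and Corollary 3.17]{TV}, perfect $\mathcal{R}$-modules form a locally geometric derived stack, locally of finite presentation over $\Lambda$, with relative tangent complex $\RHom(E,E)[1]$ at $E$. At $E_i$ this complex is concentrated in degree $-1$, so the stack is smooth over $\Lambda$ near $E_i$. Taking the fiber product of smooth charts at the $E_i$, we obtain a smooth affine $\Lambda$-scheme $U$, a closed point $u$ over $t$, and perfect $\mathcal{R}_U$-modules $\mathcal{E}_i$ with fibers $E_i$ at $u$.

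The complexes $\RHom(\mathcal{E}_i,\mathcal{E}_j)$ are perfect over $U$ and commute with base change. After shrinking $U$, the $\mathcal{E}_i$ thus restrict to an exceptional collection at every closed point, always with the same Euler matrix. Starting from the free module, take successive cones of the evaluation maps $\RHom(\mathcal{E}_i,M)\otimes\mathcal{E}_i\rightarrow M$ for $i=s,\ldots,1$. The result is perfect over $U$ and vanishes at $u$, so it vanishes after a further shrinking. The collections are then full.

The image of $U$ is therefore an open neighborhood of $t$ on which the Euler lattice is constant. Every subset of $\Spec \Lambda$ is quasi-compact, so finitely many of these neighborhoods cover all the points $t$ in question.
\end{proof}

\subsection{A criterion}
We will use the following case of \cite[Theorem 4.5]{AZ} twice.

\begin{theorem}[Artin--Zhang] \label{theorem.az}
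Let $\Lambda$ be a commutative noetherian ring, and let $\C$ be a noetherian $\Lambda$-linear abelian category whose Hom modules are finitely generated. Let $s$ be an autoequivalence and $E$ an object. Suppose that every object is a quotient of a finite sum of objects $s^{-p}E$ with $p>0$, and that each epimorphism induces a surjection under $\Hom(E,s^p(-))$ for $p\gg 0$. Then $R=\bigoplus_{p\geq 0}\Hom(E,s^pE)$ is right noetherian, and $F\mapsto\bigoplus_{p\geq 0}\Hom(E,s^pF)$ induces an equivalence $\C\rightarrow\qgr R$.
\end{theorem}

Now let $\C$ be a noetherian $k$-linear abelian category. Assume that $\D^b(\C)$ has a full exceptional collection and that the total Ext spaces between its members are finite dimensional. Let $X_{\C}$ be the dg endomorphism algebra of their direct sum. Then $\Perf X_{\C}=\D^b(\C)$, and $X_{\C}$ is proper. It is also smooth, being glued from copies of $k$ along perfect bimodules \cite{LS}.

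\begin{proposition} \label{prop.criterion}
Suppose $(E_p)_{p\in\mathbb{Z}}$ is a sequence of objects of $\C$ such that
\begin{enumerate}
\item $SE_p\cong E_{p-1}[n]$ for all $p$,
\item $\Hom(E_0,E_0)=k$, and $\Ext^q(E_0,E_p)=0$ for $q>0$ and $p\geq 0$,
\item each $F\in\C$ is, for all $p\gg 0$, a quotient of a finite sum of copies of $E_{-p}$.
\end{enumerate}
Then $X_{\C}$ is an $n$-dimensional noncommutative Fano variety with $E=E_0$. Its anticanonical algebra $R$ is right noetherian, and $R_p\cong\Hom(E_0,E_p)$.
\end{proposition}

\begin{proof}
By (1), $T^pE_0\cong E_p$. This gives the description of $R_p$ and condition (1) of Definition \ref{def.fano}. It also shows that $\Ext^q(E_a,E_b)=0$ for $q>0$ and $a\leq b$.

We claim that, for $F\in\C$,
\begin{equation} \label{eqn.vanishing}
\Ext^q(E_{-p},F)=0\quad\mbox{for all $q>0$, once $p\gg 0$.}
\end{equation}
This space is dual to $\Ext^{n-q}(F,E_{-p-1})$, so it is zero for $q>n$. The claim follows by descending induction on $q$, using an exact sequence $0\rightarrow F'\rightarrow E_a^{\oplus N}\rightarrow F\rightarrow 0$.

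Consequently, for $K\in\D^b(\C)$ and $p\gg 0$ we have $\Hom(E_{-p},K[q])\cong\Hom(E_{-p},H^qK)$. By (3), this vanishes only if $H^qK=0$. Thus $K$ lies in $\C$ if and only if $\RHom(E_{-p},K)$ is concentrated in degree zero for $p\gg 0$. This condition is preserved by $T$ and $T^{-1}$, so $T$ restricts to an autoequivalence of $\C$. By (3) and (\ref{eqn.vanishing}), Theorem \ref{theorem.az} applies with $s=T$. Hence $R$ is right noetherian and $\C$ is equivalent to $\qgr R$.

The formula in Definition \ref{def.fano} defines a functor $\Phi$ on all of $\D(X_{\C})$, which commutes with direct sums. By (\ref{eqn.vanishing}), its restriction to $\C$ is the equivalence just obtained. It therefore induces bijections on Yoneda Ext groups, and so restricts to an equivalence $\D^b(\C)\rightarrow\D^b(\qgr R)$.

Since $T$ preserves $\C$, Serre duality gives $\Ext^q=0$ on $\C$ for $q>n$. The locally noetherian category $\QGr R$ thus has finite global dimension, and its derived category is the homotopy category of its injectives. By \cite[Proposition 2.3]{Kr}, this category is compactly generated with compact objects $\D^b(\qgr R)$. So $\Phi$ preserves sums and is an equivalence on compact objects. It follows that $\Phi$ is an equivalence.
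\end{proof}

\section{Sheaves of Sklyanin algebras} \label{section.sheaves}
For $(a:b:c)\in\PP^2$, let $A_{a,b,c}$ be the quotient of $k\langle x_1,x_2,x_3\rangle$ by the relations
$$
r_i=a\,x_{i+1}x_{i+2}+b\,x_{i+2}x_{i+1}+c\,x_i^2\qquad(i\in\mathbb{Z}/3).
$$
Put $w=\sum_i x_ir_i=\sum_i r_ix_i$. Let $\Delta\subset\PP^2$ consist of the three coordinate points and the nine points with $a^3=b^3=c^3$. We need the following facts from \cite{ATV}.
\begin{itemize}
\item If $(a:b:c)\notin\Delta$, then $A=A_{a,b,c}$ is noetherian and Artin--Schelter regular, with Hilbert series $(1-t)^{-3}$. On either side, $k$ is resolved by the Koszul complex, whose terms are free on $1$, the $x_i$, the $r_i$, and $w$. The space $\Ext^*_A(k,A)$ is concentrated in internal degree $-3$.
\item If $f(a,b,c):=abc\,\bigl((3abc)^3-(a^3+b^3+c^3)^3\bigr)$ is nonzero, then the cubic
\begin{equation} \label{eqn.cubic}
abc\,(x_1^3+x_2^3+x_3^3)=(a^3+b^3+c^3)\,x_1x_2x_3
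\end{equation}
is smooth, and the $r_i$ cut out in $\PP^2\times\PP^2$ the graph of an automorphism of it. The algebra $A$ maps onto the associated twisted homogeneous coordinate ring, and the kernel is generated by a normal element of degree three.
\end{itemize}

Fix a line in $\PP^2$ which misses $\Delta$ and on which $f$ is not identically zero. Let $\delta\geq 1$, and choose a morphism of degree $\delta$ from $\PP^1$ onto this line. It is given by three sections $a,b,c$ of $\cL=\cO_{\PP^1}(\delta)$. The $r_i$ now define a subbundle $(\cL^{-1})^{3}$ of the quadratic part of $\cO_{\PP^1}\langle x_1,x_2,x_3\rangle$. We let $\cA=\bigoplus_{j\geq 0}\cA_j$ be the quotient by the ideal which it generates. Our convention for shifts is $M(i)_j=M_{i+j}$.

\begin{lemma} \label{lemma.koszul}
Each $\cA_j$ is a globally generated vector bundle with
$$
\operatorname{rank}\cA_j=\binom{j+2}{2},\qquad \deg\cA_j=\delta\left(3\binom{j+3}{5}-\binom{j+2}{5}\right).
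$$
The Koszul complex of right $\cA$-modules
\begin{equation} \label{eqn.koszul}
0\rightarrow\cL^{-1}\otimes\cA(-3)\rightarrow\cL^{-1}\otimes\cA(-2)^3\rightarrow\cA(-1)^3\rightarrow\cA\rightarrow\cO\rightarrow 0
\end{equation}
is exact, and so is its analogue for left modules.
\end{lemma}

\begin{proof}
The sheaf $\cA_j$ is a quotient of a trivial bundle, and all its closed fibers have dimension $\binom{j+2}{2}$. It is therefore locally free. In each degree, (\ref{eqn.koszul}) is a bounded complex of vector bundles which is exact on every closed fiber, so it is exact. The same holds on the left. Taking degrees in (\ref{eqn.koszul}) gives
$$
(1-t)^3\sum_j(\deg\cA_j)t^j=\delta\,\frac{3t^2-t^3}{(1-t)^3},
$$
which is the stated formula.
\end{proof}

\begin{proposition} \label{prop.noetherian}
Let $\Spec\Lambda\cong\mathbb{A}^1$ be a standard chart of $\PP^1$, and let $A$ be the ring of sections of $\cA$ over it. Then every graded right ideal of $A$ is finitely generated.
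\end{proposition}

\begin{proof}
Trivialize $\cL$ on the chart, so that $f=f(a,b,c)$ becomes a nonzero element of $\Lambda$. We first show that the localization $A_f$ is noetherian.

Equation (\ref{eqn.cubic}) defines a smooth family of cubics $Z\rightarrow\Spec\Lambda_f$. Let $\Gamma\subset\PP^2\times\PP^2\times\Spec\Lambda_f$ be cut out by the $r_i$. Viewed as linear equations in either factor, the $r_i$ have the equation of $Z$ as their determinant, so both projections map $\Gamma$ to $Z$. These maps are proper and are isomorphisms on closed fibers. They are thus surjective closed immersions, and hence isomorphisms since $Z$ is reduced. So $\Gamma$ is the graph of an automorphism $\sigma$ of $Z$ over $\Lambda_f$. Put $L=\cO_Z(1)$, and consider the twisted homogeneous coordinate ring
$$
B=\bigoplus_{j\geq 0}H^0\bigl(Z,L\otimes\sigma^*L\otimes\cdots\otimes(\sigma^{j-1})^*L\bigr).
$$

Let $s=L\otimes\sigma^*(-)$. The line bundle $s^j(L^{-e})$ has degree $3(j-e)$ on each fiber, so for $j>e$ it is globally generated and has no $H^1$. Every coherent sheaf $F$ on $Z$ is a quotient of a finite sum of copies of some $L^{-e}$, and $H^2$ vanishes on $\coh Z$. Hence $s^jF$ is globally generated and has no $H^1$ for $j\gg 0$. Theorem \ref{theorem.az} therefore applies to $\cO_Z$ and $s$. It applies equally with $\sigma^{-1}$ in place of $\sigma$, which replaces the ring by its opposite. Thus $B$ is noetherian on both sides.

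The modules $B_j$ are projective over $\Lambda_f$ and commute with base change. The natural homomorphism $A_f\rightarrow B$ is surjective on closed fibers, so it is surjective, and the components of its kernel $J$ are projective and commute with base change. In particular $J_3$ is free of rank one, say with generator $g$. The inclusions $gA_f\subset J$ and $A_fg\subset J$ are surjective on closed fibers in each degree, so they are equalities. Thus $g$ is a normal element of positive degree with $A_f/(g)=B$. By \cite[Lemma 8.2]{ATV}, $A_f$ is noetherian.

The ring $A/fA$ is noetherian as well, since it has a finite filtration whose factors are closed fibers of $A$. The associated graded ring of $A$ for the $f$-adic filtration is a quotient of a polynomial ring over $A/fA$, so it too is noetherian.

Now let $I$ be a graded right ideal of $A$. Choose finitely many homogeneous elements of $I$ which generate $I_f$ and whose initial forms generate the associated graded ideal of $I$. Let $I'\subset I$ be the right ideal they generate. Successive approximation gives $I_j\subset I'_j+f^eA_j$ for all $j$ and $e$. By Krull's intersection theorem for the finitely generated $\Lambda$-module $A_j/I'_j$, the submodule $I_j/I'_j$ is killed by an element of $1+f\Lambda$. It is also killed by a power of $f$. Hence $I=I'$.
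\end{proof}

\section{Noncommutative plane bundles} \label{section.bundles}
In this section $n\geq 3$ and $Y=\PP^1\times\PP^{n-3}$. We keep the names $\cA$ and $\cL$ for their pullbacks to $Y$. Let $\gr\cA$ be the category of quasi-coherent graded right $\cA$-modules which are locally finitely generated. On a standard chart of $Y$, the sheaf $\cA$ is given by a polynomial ring over the ring of Proposition \ref{prop.noetherian}. So $\gr\cA$ is a noetherian abelian category. Each of its objects is a quotient of a finite sum of modules $\cG\otimes\cA(i)$ with $\cG$ a line bundle.

Call a module in $\gr\cA$ {\it torsion} if it has only finitely many nonzero components, and let $\C_\delta$ be the quotient of $\gr\cA$ by the torsion modules. For a vector bundle $\cG$ on $Y$, we write $P_i(\cG)$ for the image of $\cG\otimes\cA(i)$ in $\C_\delta$. From (\ref{eqn.koszul}) we obtain exact sequences
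\begin{equation} \label{eqn.tails}
0\rightarrow P_{i-3}(\cG\otimes\cL^{-1})\rightarrow P_{i-2}(\cG\otimes\cL^{-1})^3\rightarrow P_{i-1}(\cG)^3\rightarrow P_i(\cG)\rightarrow 0.
\end{equation}

The next lemma is proved by a relative form of the d\'evissage which computes the local cohomology of a regular algebra; see \cite[Theorem 8.1]{AZ} and \cite[Section 7]{MN}.

\begin{lemma} \label{lemma.ext}
If $\cG$ and $\cG'$ are vector bundles and $j-i\geq -2$, then
$$
\Ext^q_{\C_\delta}(P_i(\cG),P_j(\cG'))\cong\Ext^q_Y(\cG,\cG'\otimes\cA_{j-i})\quad\mbox{for all $q$.}
$$
\end{lemma}

\begin{proof}
After shifting, we may assume $j=0$ and $i\leq 2$. Put $L=\cG\otimes\cA(i)$ and $M=\cG'\otimes\cA$. The functor $-\otimes\cA(i)$ is exact and is left adjoint to the exact functor $(-)_{-i}$. So the right-hand side is $\Ext^q_{\gr\cA}(L,M)$.

The category $\D^b(\C_\delta)$ is the Verdier quotient of $\D^b(\gr\cA)$ by the complexes with torsion cohomology. If $K$ is such a complex, then $\Hom(L_{\geq e},K)=0$ for $e\gg 0$, because truncation is an exact right adjoint to the inclusion of the modules living in degrees $\geq e$. Hence the maps $L_{\geq e}\rightarrow L$ are cofinal among the maps to $L$ with torsion cone. The left-hand side is therefore $\varinjlim_e\Ext^q_{\gr\cA}(L_{\geq e},M)$.

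Each $L/L_{\geq e}$ has a finite filtration whose factors are vector bundles $\mathcal{N}$ placed in a single degree $d\geq -2$. It suffices to show that $\RHom_{\gr\cA}(\mathcal{N},M)=0$ for these. Resolve $\mathcal{N}$ by tensoring (\ref{eqn.koszul}) with it, and resolve $M$ by injective quasi-coherent graded modules. By the adjunction above, the components of such injectives are injective quasi-coherent sheaves. It follows that $\RHom_{\gr\cA}(\mathcal{N},M)$ is the hypercohomology on $Y$ of
$$
\mathcal{N}^{\vee}\otimes\cG'\otimes\bigl(\cA_d\rightarrow\cA_{d+1}^3\rightarrow\cL\otimes\cA_{d+2}^3\rightarrow\cL\otimes\cA_{d+3}\bigr).
$$
On each closed fiber, the complex in parentheses computes the degree $d$ part of $\Ext^*_A(k,A)$ for a regular Sklyanin algebra $A$. This is zero as $d\neq -3$, so the complex is exact.
\end{proof}

Fix a full exceptional collection of line bundles $\cG_1,\ldots,\cG_s$ on $Y$, where $s=2(n-2)$. We have the following analogue of the projective bundle theorem of \cite{Or}.

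\begin{lemma} \label{lemma.collection}
The objects $P_i(\cG_l)$ with $0\leq i\leq 2$ and $1\leq l\leq s$, ordered lexicographically by $(i,l)$, form a full exceptional collection in $\D^b(\C_\delta)$. The total Ext spaces between them are finite dimensional.
\end{lemma}

\begin{proof}
Everything except fullness follows from Lemma \ref{lemma.ext}. For $M\in\D^b(\gr\cA)$, put $\overline{M}=M\otimes^{\operatorname{L}}_{\cA}\cO_Y$. The left Koszul resolution shows that $\overline{M}$ has bounded cohomology. Resolving $M$ by finite sums of modules $\cG\otimes\cA(i)$ shows that each cohomology sheaf lives in finitely many internal degrees. So $\overline{M}$ is nonzero in only finitely many internal degrees.

Suppose $M\neq 0$, and let $e$ be the least internal degree in which $M$ has cohomology. Then $\overline{M}_e\cong M_e\neq 0$ in $\D^b(\coh Y)$. If $M'$ is the cone of $M_e\otimes\cA(-e)\rightarrow M$, then $\overline{M'}$ is obtained from $\overline{M}$ by deleting its part of internal degree $e$. By induction on the number of internal degrees, $M$ lies in the triangulated subcategory generated by the modules $\cG_l\otimes\cA(i)$ with $i\in\mathbb{Z}$. In $\D^b(\C_\delta)$, the sequences (\ref{eqn.tails}) allow us to restrict to $0\leq i\leq 2$.
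\end{proof}

\begin{lemma} \label{lemma.serre}
For each line bundle $\cG$ and each $i$,
$$
SP_i(\cG)\cong P_{i-3}(\cG\otimes\omega_Y\otimes\cL^{-1})[n].
$$
\end{lemma}

\begin{proof}
The Serre functor commutes with degree shifts and with tensoring by line bundles, since these are autoequivalences. So it suffices to treat the last object $P=P_2(\cG_s)$ of the collection. Put $Q=P_{-1}(\cG_s\otimes\omega_Y\otimes\cL^{-1})$. By Lemma \ref{lemma.ext}, $\Ext^*(P_i(\cG_l),Q)=0$ for $i=0,1$. The same lemma, the sequence (\ref{eqn.tails}) and Serre duality on $Y$, which has dimension $n-2$, give
$$
\Ext^q(P_2(\cG_l),Q)\cong\Ext^{q-2}_Y(\cG_l,\cG_s\otimes\omega_Y)\cong\Ext^{n-q}_Y(\cG_s,\cG_l)^{*}.
$$
Thus $Q[n]$ is right orthogonal to all members of the collection other than $P$, and $\RHom(P,Q[n])=k$. That right orthogonal is generated by the exceptional object $SP$, and $\RHom(P,SP)=k$. Hence $Q[n]\cong SP$.
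\end{proof}

\begin{theorem} \label{theorem.sklyanin}
Let $n\geq 3$ and $\delta\geq 1$, and put $X_\delta=X_{\C_\delta}$.
\begin{enumerate}
\item $X_\delta$ is an $n$-dimensional noncommutative Fano variety of geometric type, with right noetherian anticanonical algebra and Hilbert dimension $n+2$.
\item $X_\delta$ has a full exceptional collection of length $6(n-2)$. The functor $T$ acts unipotently on its Grothendieck group, with a single Jordan block if $n=3$.
\item For fixed $n$, the Euler lattices of the $X_\delta$ are pairwise non-isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cH=\cL\otimes\omega_Y^{-1}=\cO(\delta+2,n-2)$, an ample line bundle, and put $E_p=P_{3p}(\cH^p)$. We check the hypotheses of Proposition \ref{prop.criterion}. The first is Lemma \ref{lemma.serre}. For $p\geq 0$, Lemma \ref{lemma.ext} gives
$$
\Ext^q(E_0,E_p)\cong H^q(Y,\cH^p\otimes\cA_{3p}).
$$
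The bundle $\cA_{3p}$ is pulled back from a sum of line bundles of nonnegative degree on $\PP^1$, so the second hypothesis holds. For the third, we may assume $F=P_i(\cG)$ with $\cG$ a line bundle. If $p\gg 0$, then $\cH^p\otimes\cG\otimes\cA_{3p+i}$ is globally generated. Since $\cA$ is generated in degree one, its sections define a map from a finite sum of copies of $\cH^{-p}\otimes\cA(-3p)$ onto $(\cG\otimes\cA(i))_{\geq 3p}$. This gives the required epimorphism in $\C_\delta$.

By Lemma \ref{lemma.koszul}, $\dim R_p$ is the product of $\binom{(n-2)p+n-3}{n-3}$ and
$$
\bigl((\delta+2)p+1\bigr)\binom{3p+2}{2}+\delta\left(3\binom{3p+3}{5}-\binom{3p+2}{5}\right)
$$
for every $p\geq 0$. This is a polynomial of degree $n+2$, which proves (1).

The collection in (2) is that of Lemma \ref{lemma.collection}. To compute the action of $T$, put $r=n-3$ and write $K_0(Y)=\mathbb{Z}[\epsilon,\eta]/(\epsilon^2,\eta^{r+1})$, where $[\cO(1,0)]=1+\epsilon$ and $[\cO(0,1)]=1+\eta$. Let $t$ act by the degree shift $(-1)$, and put $u=1-t$. By (\ref{eqn.tails}) and Lemma \ref{lemma.collection},
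$$
K_0(\C_\delta)\cong K_0(Y)[t^{\pm 1}]\big/\bigl(u^3-\delta\epsilon(3t^2-t^3)\bigr).
$$
This group has the basis $\epsilon^iu^j\eta^l$ with $i\leq 1$, $j\leq 2$ and $l\leq r$. The relation implies
$$
\epsilon u^3=0,\qquad u^5=2\delta\epsilon u^2,\qquad u^6=0.
$$
By Lemma \ref{lemma.serre}, $T$ acts as multiplication by $\theta=\theta_1\theta_2$, where $\theta_1=t^{-3}(1+\epsilon)^{\delta+2}$ and $\theta_2=(1+\eta)^{r+1}$. Write $\theta_1-1=\alpha+\epsilon\beta$ with $\alpha=t^{-3}-1$, which is congruent to $3u$ modulo $u^2$. Then
$$
(\theta_1-1)^5=\alpha^5+5\alpha^4\epsilon\beta=3^5u^5=486\,\delta\,\epsilon u^2,\qquad(\theta_1-1)^6=0.
$$
Also $(\theta_2-1)^r=(r+1)^r\eta^r$ and $(\theta_2-1)^{r+1}=0$. Therefore $\theta$ is unipotent and
$$
(\theta-1)^{n+2}=486\,\delta\binom{n+2}{5}(n-2)^{n-3}\,\epsilon u^2\eta^r.
$$
If $n=3$, the group has rank six and $(\theta-1)^5\neq 0$, so there is one Jordan block. This proves (2).

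The basis element $\epsilon u^2\eta^r$ is killed by $\epsilon$, $u$ and $\eta$. So the cokernel of multiplication by $(\theta-1)^{n+2}$ has torsion subgroup of order $486\,\delta\binom{n+2}{5}(n-2)^{n-3}$. The Euler form is unimodular, and it determines $\theta$ through $\chi(x,y)=(-1)^n\chi(y,\theta^{-1}x)$. It thus determines $\delta$, which proves (3).
\end{proof}

\section{Exceptional bundles on root stacks} \label{section.root}
Let $\Sigma$ be the blow-up of $\PP^2$ at three non-collinear points, with exceptional curves $C_1,C_2,C_3$. Let $D$ be the preimage of a line missing the three points, and let $N$ be the strict transform of a general conic through them. The curve $N$ is smooth and rational with $N^2=1$. It meets each $C_l$ transversally in one point and $D$ transversally in two. The divisor $-K_\Sigma=D+N$ is ample.

Fix $m\geq 1$. Let $\rho:\cX\rightarrow\Sigma$ be the $m$th root stack along $D$, and let $\cD$ be the divisor with $m\cD=\rho^*D$. We omit $\rho^*$ from the notation for $N$ and the $C_l$. The functor $\rho_*$ is exact, and
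\begin{equation} \label{eqn.push}
\rho_*\cO(e\cD)=\cO(\lfloor e/m\rfloor D)\qquad(e\in\mathbb{Z}).
\end{equation}
We have $\omega_{\cX}^{-1}=\cO(\cD+N)$. In particular, $\omega_{\cX}^{-m}$ is the pullback of the ample line bundle $\cO(D+mN)$.

\subsection{The bundle}
Let $V$ have the basis $v_0,\ldots,v_{2m-1}$, and put $U_j=\langle v_{2j},v_{2j+1}\rangle$ for $0\leq j<m$. Let $\mathfrak{p}$ be the algebra of endomorphisms of $V$ which map each $U_j$ into $\bigoplus_{j'\geq j}U_{j'}$. Let $V_1$ and $V_2$ be the two eigenspaces of the involution $\iota:v_i\mapsto v_{2m-1-i}$; each has dimension $m$. Let $V_3$ be the kernel of the functional $\lambda$ which takes the value $1$ on $v_i$ for even $i$ and $0$ for odd $i$. Finally, put
$$
W=\bigoplus_{l=1}^3\Hom(V_l,V/V_l).
$$

\begin{lemma} \label{lemma.rigid}
The natural map $\mathfrak{p}\rightarrow W$ is surjective, and its kernel consists of the scalars.
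\end{lemma}

\begin{proof}
Since $\dim\mathfrak{p}=2m^2+2m$ and $\dim W=2m^2+2m-1$, it is enough to compute the kernel. An element $\phi$ of it preserves $V_1$ and $V_2$, so it commutes with $\iota$. As $\iota U_j=U_{m-1-j}$, it follows that $\phi$ preserves every $U_j$. Since $\phi$ preserves $V_3$, we have $\lambda\phi=c\lambda$ for a scalar $c$, and hence also $\lambda\iota\phi=c\lambda\iota$. The functionals $\lambda$ and $\lambda\iota$ restrict to a basis of each $U_j^*$, so $\phi=c$.
\end{proof}

Let $F=\bigoplus_{j=0}^{m-1}U_j\otimes\cO(j\cD)$. Away from $\cD$, and in particular near the $C_l$, this bundle is identified with $V\otimes\cO$. We define
$$
E=\ker\Bigl(F\rightarrow\bigoplus_{l=1}^3(V/V_l)\otimes\cO_{C_l}\Bigr).
$$
It is a vector bundle of rank $2m$. At each point of $\cD$, the stabilizer $\mu_m$ acts on its fiber by two copies of the regular representation.

\begin{proposition} \label{prop.cohomology}
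For $p\geq 0$, the sheaf $\sEnd E\otimes\omega_{\cX}^{-p}$ has no higher cohomology, and
$$
h^0(\sEnd E\otimes\omega_{\cX}^{-p})=1+2(m^2+4m+1)\,p(p+1).
$$
\end{proposition}

\begin{proof}
Define $\cP$ by the exact sequence
\begin{equation} \label{eqn.parabolic}
0\rightarrow\cP\rightarrow\sEnd F\rightarrow\bigoplus_l\Hom(V_l,V/V_l)\otimes\cO_{C_l}\rightarrow 0.
\end{equation}
Let $z$ be a local equation of $C_l$, and write $V=V_l\oplus V'$. Then locally $E=(V_l\otimes\cO)\oplus(V'\otimes z\cO)$, so that in block form
$$
\cP=\begin{pmatrix}\cO&\cO\\ z\cO&\cO\end{pmatrix}\subset\begin{pmatrix}\cO&z^{-1}\cO\\ z\cO&\cO\end{pmatrix}=\sEnd E.
$$
Since $C_l^2=-1$, we obtain
\begin{equation} \label{eqn.quotient}
\sEnd E/\cP\cong\bigoplus_l\Hom(V/V_l,V_l)\otimes\cO_{C_l}(-1).
\end{equation}
Consider the chain
$$
\cP\subset\cP(N)\subset\cdots\subset\cP(pN)\subset\cP(pN+\cD)\subset\cdots\subset\cP(pN+p\cD)\subset\sEnd E\otimes\omega_{\cX}^{-p}.
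$$
We show that $\cP$ and the successive quotients have no higher cohomology, and we count their sections.

{\it The first term.} The bundle $\sEnd F$ is a sum of line bundles $\cO(e\cD)$ with $|e|<m$. Of these, $2m^2+2m$ have $e\geq 0$ and $2m^2-2m$ have $e<0$. By (\ref{eqn.push}), they push forward to $\cO_\Sigma$ and to the acyclic bundle $\cO(-D)$, respectively. So the cohomology of $\sEnd F$ is $\mathfrak{p}$, in degree zero. By (\ref{eqn.parabolic}) and Lemma \ref{lemma.rigid}, the cohomology of $\cP$ is $k$, in degree zero.

{\it The quotients along $N$.} Let $1\leq j\leq p$. By transversality, (\ref{eqn.parabolic}) remains exact on $N$. Thus $\cP(jN)|_N$ is the kernel of a surjection from $(\sEnd F)(jN)|_N$ to a sheaf which is supported at the three points $N\cap C_l$ and has space of sections $W$. The pushforward of $(\sEnd F)(jN)|_N$ to $N\cong\PP^1$ is
$$
\bigl(\mathfrak{p}\otimes\cO(j)\bigr)\oplus\cO(j-2)^{2m^2-2m}.
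$$
It has no $H^1$, and its $H^0$ has dimension $4m^2j+4m$. Multiplying $\mathfrak{p}$ by a section of $\cO(j)$ which is nonzero at the three points, we see from Lemma \ref{lemma.rigid} that this $H^0$ maps onto $W$. So $\cP(jN)|_N$ has no higher cohomology, and $h^0=4m^2j+4m-\dim W$.

{\it The quotients along $\cD$.} Let $1\leq j\leq p$. Near $\cD$ we have $\cP=\sEnd F$. So $\cP(pN+j\cD)|_{\cD}$ consists of four copies of
$$
\bigoplus_{0\leq i,i'<m}\cO\bigl(pN+(j+i-i')\cD\bigr)\big|_{\cD}.
$$
By (\ref{eqn.push}), a summand has zero pushforward unless $m$ divides $j+i-i'$. For each $i'$ this happens for exactly one $i$, and the pushforward is then the line bundle of degree $2p+\lceil(j-i')/m\rceil\geq 0$ on $D\cong\PP^1$. Hence there is no higher cohomology. Since $\sum_{i'=0}^{m-1}\lceil(j-i')/m\rceil=j$, we get $h^0=4j+4m(2p+1)$.

{\it The last quotient.} The bundle $\omega_{\cX}^{-1}$ has degree one on each $C_l$. By (\ref{eqn.quotient}), the last quotient is a sum of $\dim W$ sheaves of the form $\cO_{C_l}(p-1)$. It has no higher cohomology, and $h^0=p\dim W$.

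When we add the contributions, the terms involving $\dim W$ cancel. What remains is
$$
1+\sum_{j=1}^p\bigl(4m^2j+4m+4j+4m(2p+1)\bigr)=1+2(m^2+4m+1)\,p(p+1). \qedhere
$$
\end{proof}

\subsection{The varieties}

\begin{theorem} \label{theorem.root}
Let $n\geq 2$ and $m\geq 1$. The category $\coh(\cX\times\PP^{n-2})$ defines an $n$-dimensional noncommutative Fano variety of geometric type, with right noetherian anticanonical algebra and Hilbert dimension $n$. It has a full exceptional collection of length $(n-1)(2m+4)$.
\end{theorem}

\begin{proof}
The stack $\cX'=\cX\times\PP^{n-2}$ is the $m$th root stack of $\Sigma'=\Sigma\times\PP^{n-2}$ along $D'=D\times\PP^{n-2}$. We again denote its coarse map by $\rho$. By \cite{IU} (see also \cite{BLS}), $\D^b(\coh\cX')$ has a semiorthogonal decomposition into one copy of $\D^b(\coh\Sigma')$ and $m-1$ copies of $\D^b(\coh D')$. These have full exceptional collections of lengths $6(n-1)$ and $2(n-1)$, which gives the last assertion.

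Let $\omega$ be the canonical bundle of $\cX'$, and put $E_p=(E\boxtimes\cO)\otimes\omega^{-p}$. We apply Proposition \ref{prop.criterion}. Its first hypothesis is Serre duality on the smooth and proper Deligne--Mumford stack $\cX'$ \cite{Ni}. The second follows from Proposition \ref{prop.cohomology} and the K\"unneth formula, which also give
$$
\dim\Hom(E_0,E_p)=\bigl(1+2(m^2+4m+1)\,p(p+1)\bigr)\binom{(n-1)p+n-2}{n-2}
$$
for all $p\geq 0$. This is a polynomial of degree $n$.

For the third hypothesis, let $G$ be a coherent sheaf and let $0\leq j<m$. Each fiber of $E_{-j}$ contains every character of the stabilizer. By \cite[Section 5]{OS}, the evaluation map
$$
\rho^*\rho_*\sHom(E_{-j},G)\otimes E_{-j}\rightarrow G
$$
is therefore surjective. Write $\omega^{-m}=\rho^*H$ with $H$ ample on $\Sigma'$. For $e\gg 0$, the sheaf $\rho_*\sHom(E_{-j},G)$ is a quotient of a finite sum of copies of $H^{-e}$. Hence $G$ is a quotient of a finite sum of copies of $E_{-j-em}$, as required.
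\end{proof}

\section{Boundedness} \label{section.bounded}
We now consider the two dimensions which our constructions do not reach.

\begin{proposition} \label{prop.small}
Let $X$ be an $n$-dimensional noncommutative Fano variety of geometric type whose anticanonical algebra $R$ is right noetherian. If $n=0$, then $\Perf X$ is the derived category of a point. If $n=1$, it is the derived category of $\PP^1$ or of the weighted projective line of type $(2,2,2)$.
\end{proposition}

\begin{proof}
Use $\Phi$ to identify $\D(X)$ with $\D(\QGr R)$, so that $T$ acts on perfect objects as the degree shift $(1)$. Put $\C=\qgr R$, and let $F\in\C$. By (\ref{eqn.serre}), $\Ext^q(E(i),F)=0$ for $q>n$. Since $F$ is a quotient of a finite sum of shifts of $E$, descending induction on $q$ shows that all the spaces $\Ext^q(E(i),F)$ are finite dimensional. By Lemma \ref{lemma.dimension}, the $X$-module $F$ then has finite dimensional total cohomology, so it is perfect because $X$ is smooth. Thus $\Perf X=\D^b(\C)$, and
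\begin{equation} \label{eqn.hereditary}
\Ext^q(F,F')^{*}\cong\Ext^{n-q}(F',F(-1))\qquad(F,F'\in\C).
\end{equation}
The category $\C$ is connected. Indeed, it is generated by the indecomposable objects $E(i)$, and $\Hom(E,E(p))\neq 0$ for $p\gg 0$ because $h$ is a nonzero polynomial. If $n=0$, then $\C$ is also semisimple by (\ref{eqn.hereditary}), so it is the category of finite dimensional vector spaces.

Suppose $n=1$. By (\ref{eqn.hereditary}), $\C$ is hereditary and has no nonzero projectives. It is saturated, as $X$ is smooth and proper. By \cite[Section V.1]{RV}, a connected, saturated, Ext-finite, noetherian hereditary category consists either of the modules over a finite dimensional hereditary algebra, or of the coherent modules over a hereditary order on a smooth projective curve. The first case has projectives. So $\C$ is the category of coherent sheaves on a weighted projective curve, say of genus $g$ with weights $m_i$. The anticanonical bundle of this curve has degree
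$$
d=2-2g-\sum_i(1-1/m_i).
$$

The object $E$ is indecomposable and its shifts generate $\C$, so it is a vector bundle, say of rank $r$. Let $\ell>0$ be a common multiple of the weights. Then $T^\ell$ is given by tensoring with a line bundle of degree $\ell d$ on the underlying curve. By Riemann--Roch,
$$
\chi(E,T^{p+\ell}E)-\chi(E,T^pE)=r^2\ell d\qquad(p\in\mathbb{Z}).
$$
This forces $h(p)=1+r^2dp$. Taking $p=-1$ and using $\chi(E,T^{-1}E)=-1$, we find that $r^2d=2$.

In particular $d>0$, so $g=0$ and the weight type is one of
$$
(m_1,m_2),\quad(2,2,m),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5),
$$
where $m_1,m_2\geq 1$ and $m\geq 2$. Indecomposable bundles have rank one in the first case and rank at most two in the second \cite[Section 5.4]{GL}. In the first case $d=1/m_1+1/m_2$, so $m_1=m_2=1$. In the second $d=1/m$, so $m=2$. In the last three cases $2/d$ is $12$, $24$ or $60$, and none of these is a square.
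\end{proof}

\begin{theorem} \label{theorem.main}
Consider noncommutative Fano varieties of geometric type and of Serre dimension $n$.
\begin{enumerate}
\item If $n\geq 2$, they are not bounded, even if we require Hilbert dimension $n$.
\item If $n\geq 3$, they are not bounded, even if we require a Grothendieck group of rank $6(n-2)$ on which $T$ acts unipotently.
\item Those with a right noetherian anticanonical algebra are bounded if and only if $n\leq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lemma.dimension}, the Serre dimension agrees with the dimension in Definition \ref{def.fano}. For fixed $n$, the varieties of Theorem \ref{theorem.root} have full exceptional collections and Euler lattices of unbounded rank. Those of Theorem \ref{theorem.sklyanin} have full exceptional collections and pairwise non-isometric Euler lattices. Proposition \ref{prop.families} gives (1) and (2).

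The anticanonical algebras in Theorem \ref{theorem.root} are right noetherian, which proves one direction of (3). If $n\leq 1$, Proposition \ref{prop.small} leaves finitely many possibilities for $\Perf X$. Each has a tilting object, whose endomorphism algebra determines $X$ up to Morita equivalence. The class is then finite, hence bounded.
\end{proof}

\end{document}
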